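\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
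\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\Fb}{\overline{\F}_q}
\newcommand{\tP}{\widetilde{\Pi}}
\newcommand{\tD}{\widetilde{\Delta}}

\begin{document}

\title[The rank of the Eisenstein Hecke algebra]{On the rank of the Eisenstein Hecke algebra of Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G09, 11G18, 11F33, 11F80}
\keywords{Drinfeld modular curves; Eisenstein ideal; Hecke algebra; Galois deformations.}

\begin{abstract}
We consider Mazur's question about the rank of the $\ell$-adic Eisenstein Hecke algebra of prime level in the setting of Drinfeld modular curves over $\F_q(T)$. For every fixed $q$ and every fixed prime $\ell\nmid q$, we prove that this rank is unbounded: it is at least $\deg(\fp)/\ell-1$ for infinitely many prime levels $\fp$. The ramification indices of the Eisenstein primes are unbounded as well. When $\ell$ is odd and divides $q-1$, we give an exact formula for the change of the rank under the substitution $T\mapsto T^\ell$.
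\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a prime number, and let $\ell$ be a prime dividing the numerator of $(N-1)/12$. Mazur \cite{Mazur} proved that the cuspidal Hecke algebra of weight $2$ and level $N$, completed at the Eisenstein maximal ideal above $\ell$, is generated over $\Z_\ell$ by one element. He asked what can be said in general about its rank and its Newton polygon \cite[p.~140]{Mazur}. Merel \cite{Merel} found a criterion for the rank to be $1$, and Lecouturier \cite{Lec} found one for the rank to be $2$; see also \cite{LMP}. Calegari and Emerton \cite{CE} expressed the rank for $\ell=2$ in terms of the class number of $\Q(\sqrt{-N})$. For $\ell\geq 5$, Wake and Wang-Erickson \cite{WWE} expressed the rank and the Newton polygon in terms of Massey products.

These results describe the rank at a given level, but they do not produce levels at which it is large. A heuristic in \cite[\S1.7]{WWE} predicts that, for fixed $\ell\geq 5$, the rank is $d$ with probability $(\ell-1)/\ell^d$. In particular, the rank should be unbounded. The largest value found there for $N<10000$ is $6$, and to our knowledge unboundedness has not been proved for any $\ell$. P\'al \cite{Pal05,Pal07} established the analogues of Mazur's structure theorems for Drinfeld modular curves, so the same problem arises over each field $\F_q(T)$, where it also seems to have remained open. The purpose of this paper is to solve it over $\F_q(T)$, for all $q$ and $\ell$.

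\vspace{0.1in}

Let $q$ be a power of a prime number $p$, and put $A=\F_q[T]$, $F=\F_q(T)$. By a \textit{prime} of $A$ we mean a monic irreducible polynomial $\fp$, and we write $|\fp|=q^{\deg(\fp)}$. Let $J_0(\fp)$ be the Jacobian of the Drinfeld modular curve $X_0(\fp)$. The Hecke operators $T_\fr$, for primes $\fr\neq\fp$, generate a ring $\T(\fp)$ of endomorphisms of $J_0(\fp)$, and the elements $T_\fr-|\fr|-1$ generate its \textit{Eisenstein ideal} $\fE(\fp)$.

\begin{defn}
For a prime number $\ell$, let $\T_\ell(\fp)$ be the completion of $\T(\fp)$ at the ideal $(\ell,\fE(\fp))$. The \textit{Eisenstein rank} of $\fp$ at $\ell$ is
$$
g_\ell(\fp)=\rank_{\Z_\ell}\T_\ell(\fp).
$$
\end{defn}

For an integer $n\geq 0$ put $[n]=(q^n-1)/(q-1)$. If $\deg(\fp)=n$, let
$$
N(\fp)=\begin{cases} [n] & \text{if $n$ is odd},\\ [n]/(q+1) & \text{if $n$ is even}.\end{cases}
$$
By \cite[Thm.~1.2]{Pal07}, $g_\ell(\fp)>0$ if and only if $\ell$ divides $N(\fp)$. Thus $g_p(\fp)$ is always zero. For all the other primes we prove:

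\begin{thm}\label{thmA}
Fix $q$ and a prime number $\ell\neq p$. There are infinitely many primes $\fp$ of $A$ such that
$$
g_\ell(\fp)\geq \frac{\deg(\fp)}{\ell}-1.
$$
In particular, $g_\ell(\fp)$ is unbounded.
\end{thm}

The bound has the order of magnitude $\log|\fp|$. This is also the maximal order suggested by the heuristic of \cite{WWE}, when it is applied to the roughly $q^n/n$ primes of degree $n$.

The levels in Theorem \ref{thmA} are explicit, and they come in towers. Recall that an \textit{Eisenstein polynomial} in $\Z_\ell[X]$ is a distinguished polynomial whose constant term has valuation $1$.

\begin{thm}\label{thmB}
Let $\fq$ be a prime of degree $n$ such that $\ell$ divides $[n]$ and $\fq(T^\ell)$ is irreducible. Then $\fp_k=\fq(T^{\ell^k})$ is prime for every $k\geq 0$, and the following hold.
\begin{itemize}
\item[(i)] $g_\ell(\fp_k)\geq \ell^k-1$.
\item[(ii)] There are a distinguished polynomial $G_0\in\Z_\ell[X]$, possibly equal to $1$, and Eisenstein polynomials $G_1,G_2,\ldots\in\Z_\ell[X]$, such that for all $k\geq 0$ the map $X\mapsto T_T-q-1$ induces an isomorphism
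$$
\Z_\ell[X]/(G_0G_1\cdots G_k)\cong \T_\ell(\fp_k).
$$
\end{itemize}
\end{thm}

The two parts together give information about the Newton polygon, by which we mean that of $G_0\cdots G_k$. They also bear on the ramification of Eisenstein primes, the subject of \cite{CE}. By a \textit{Hecke field} of level $\fp$ we mean a field which is a direct factor of $\T(\fp)\otimes\Q$.

\begin{cor}\label{corC}
Fix $q$, a prime number $\ell\neq p$, and a real number $c<(\ell-1)/\ell^2$. For infinitely many primes $\fp$, some Hecke field of level $\fp$ has a prime ideal containing $\ell$ and $\fE(\fp)$ whose ramification index is larger than $c\deg(\fp)$. Moreover, the number of distinct slopes of the Newton polygon of $\T_\ell(\fp)$ is unbounded.
\end{cor}

Taking $\ell=2$ or $3$, we see that for every $q$ there are infinitely many prime levels $\fp$ with a Hecke field of degree larger than $\deg(\fp)/5$.

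When $\ell$ is odd and $\F_q$ contains the $\ell$-th roots of unity, the rank in the tower can be computed exactly. The formula resembles Kida's formula \cite{Kida} for Iwasawa invariants.

\begin{thm}\label{thmD}
Assume that $\ell$ is odd and divides $q-1$. If $\fq$ and $\fp=\fq(T^\ell)$ are both prime, then
$$
2g_\ell(\fp)+1=\ell\,\bigl(2g_\ell(\fq)+1\bigr).
$$
In particular, if $b\in\F_q^\times$ is not an $\ell$-th power, then $g_\ell(T^{\ell^k}-b)=(\ell^k-1)/2$ for all $k\geq 0$.
\end{thm}

We now describe the proofs. In Section \ref{sPres} we write $\T_\ell(\fp)$ as $\Z_\ell[[x]]/(f)$, where $f$ is read off from the monodromy at $\infty$ of an explicit representation of a free pro-$\ell$ group. This reduces Theorem \ref{thmB}~(i) to the construction of a Galois representation over $\F_\ell[x]/(x^{\ell^k})$ which is ramified only at $\fp_k$. In Section \ref{sLB} we construct instead its induction along $T\mapsto T^{\ell^k}$. The induced representation is encoded by a matrix-valued function on $\Z/\ell^k\Z$, which has to satisfy one difference equation. We solve this equation one power of $x$ at a time. The coefficient of $x^j$ turns out to be a polynomial function of degree less than $j$. Since every polynomial function of degree less than $\ell^k-1$ is a difference, no obstruction appears in the range that we need. Theorem \ref{thmB}~(ii) and Corollary \ref{corC} are proved in Section \ref{sRam}, and Theorem \ref{thmD} in Section \ref{sKida}.

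\begin{rem}
The structural facts in Section \ref{sPres} are not new. P\'al \cite{Pal05,Pal07} proved that $\fE(\fp)$ is locally principal and related the Eisenstein Hecke algebra to a deformation ring, following Calegari and Emerton. The use of an inertia-fixed line, and of the Eisenstein index in a numerical criterion, comes from \cite{CE}. We include short proofs because we need an explicit presentation, valid for every $\ell\neq p$. Our normal form for representations is modelled on Riley's normal form for knot groups \cite{Riley}. In the analogy between primes and knots, $\fp_k$ corresponds to a knot of period $\ell^k$, and Theorem \ref{thmB}~(i) is in the spirit of Murasugi's congruence \cite{Murasugi}. The group used in its proof is a group of polynomial sequences, cf.\ \cite{Leibman}. The substitution $T\mapsto T^{\ell^k}$ was used by Hall \cite{Hall} and Pollack \cite{Pollack} to produce primes in prescribed patterns over a fixed finite field.
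\end{rem}

Our levels are sparse, and $N(\fp_k)$ is divisible by $\ell^k$. The method also depends on the fact that $\F_q(T)$ is isomorphic to proper subfields of itself. It therefore leaves the following questions open.
\begin{enumerate}
\item[(a)] For fixed $q$ and $\ell$, how is $g_\ell(\fp)$ distributed? Is it unbounded on a set of primes on which the power of $\ell$ dividing $N(\fp)$ is bounded?
\item[(b)] Does the analogue of Theorem \ref{thmA} hold over $\Q$?
\end{enumerate}

\section{Preliminaries}\label{sPre}

\subsection{Notation}
From now on $\ell\neq p$ is a fixed prime number. We write $v$ for the valuation of $\Ql$ with $v(\ell)=1$, and $\fm$ for the set of elements of positive valuation. Put $\Lambda=\Z_\ell[[x]]$. For $f,f'\in\Lambda$, the notation $f\sim f'$ means that $f$ and $f'$ generate the same ideal. The entries of a matrix $Y$ are denoted by $Y_{ij}$. Let
$$
D=\begin{pmatrix} q&1\\0&1\end{pmatrix},\qquad C(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
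$$
For $i\geq 0$ one has
\begin{equation}\label{eqD}
D^i=\begin{pmatrix} q^i&[i]\\0&1\end{pmatrix},\qquad
D^iC(a)D^{-i}=1+aq^{-i}\begin{pmatrix}[i]&-[i]^2\\1&-[i]\end{pmatrix}.
\end{equation}

We will use the following condition on an integer $Q$:
\begin{equation}\label{eqQ}
Q\equiv 1 \pmod \ell,\quad\text{and}\quad Q\equiv 1\pmod 4\ \text{ if }\ell=2.
\end{equation}
It holds for $Q=q^n$ whenever $\ell\mid[n]$. Indeed, $[n]$ divides $q^n-1$, and if $[n]$ is even then $q$ is odd and $n$ is even.

\begin{lem}\label{lemIrr}
Let $\fq$ be a prime such that $Q=|\fq|$ satisfies \eqref{eqQ}. The following are equivalent:
\begin{enumerate}
\item $T$ is not an $\ell$-th power modulo $\fq$;
\item $\fq(T^\ell)$ is irreducible;
\item $\fq(T^{\ell^k})$ is irreducible for all $k\geq 0$.
\end{enumerate}
If they hold for $\fq$, then they hold for each $\fq(T^{\ell^k})$.
\end{lem}
\begin{proof}
Let $\alpha\in\F_Q$ be a root of $\fq$. The polynomial $\fq(T^m)$ is irreducible over $\F_q$ if and only if $T^m-\alpha$ is irreducible over $\F_Q$. Hence (2) implies (1). By \cite[Ch.~VI, Thm.~9.1]{Lang}, $T^{\ell^k}-\alpha$ is irreducible provided that $\alpha$ is not an $\ell$-th power and, for $\ell=2$, that $\alpha\notin-4\F_Q^4$. For $\ell=2$ the element $-4$ is a square in $\F_Q$, so (1) implies (3). The rest is clear.
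\end{proof}

\subsection{The Hecke algebra and Galois representations}\label{ssHecke}
Let $\chi$ be the $\ell$-adic cyclotomic character of $F$. Frobenius elements are always arithmetic. We need three facts about $J_0(\fp)$.

\begin{enumerate}
\item[(H1)] The ring $\T(\fp)$ is reduced, and is free of finite rank over $\Z$. Indeed, it acts faithfully on the lattice of cuspidal harmonic cochains, by operators which are self-adjoint for the Petersson product; see \cite{GR}.
\item[(H2)] The ring $\T(\fp)/\fE(\fp)$ surjects onto $\Z/N(\fp)\Z$. Indeed, the difference of the two cusps has order $N(\fp)$ in $J_0(\fp)$ by \cite[Cor.~3.23]{Gek97}, and it is annihilated by $\fE(\fp)$; see \cite[Lem.~8.3]{PW}.
\item[(H3)] To each ring homomorphism $\lambda:\T(\fp)\to\Ql$ there corresponds a continuous irreducible representation $\rho_\lambda:\Gal(F^{\mathrm{sep}}/F)\to\GL_2(\Ql)$. It is unramified outside $\fp$ and $\infty$, it has determinant $\chi$, and the trace of Frobenius at a prime $\fr\neq\fp$ is $\lambda(T_\fr)$. Inertia at $\fp$ acts unipotently. The restriction of $\rho_\lambda$ to a decomposition group at $\infty$ is ramified and has the form $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$.
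\end{enumerate}
Statement (H3) is Drinfeld's reciprocity law \cite[Thm.~2]{Drinfeld} (see also \cite{GR}), together with the semistability of $J_0(\fp)$ at $\fp$ \cite{Gek86}.

Let $\cX(\fp)$ be the set of $\Z_\ell$-algebra homomorphisms $\lambda:\T_\ell(\fp)\to\Ql$. By (H1), this set has $g_\ell(\fp)$ elements, and $\T_\ell(\fp)$ embeds into $\prod_{\lambda\in\cX(\fp)}\Ql$.

\subsection{Fundamental groups}\label{ssPi}
Let $\fd\in A$ be non-constant and square-free. Let $L(\fd)$ be the maximal pro-$\ell$ extension of $\Fb(T)$ which is unramified outside $\infty$ and the roots of $\fd$. Put
$$
\Pi(\fd)=\Gal(L(\fd)/F),\qquad \Delta(\fd)=\Gal(L(\fd)/\Fb(T)).
$$
An element of $\Pi(\fd)$ has \textit{degree} $m$ if it acts on $\Fb$ as the $q^m$-th power map. Any element $\phi$ of degree $1$ gives a decomposition $\Pi(\fd)=\Delta(\fd)\rtimes\phi^{\widehat{\Z}}$.

The group $\Delta(\fd)$ is a free pro-$\ell$ group of rank $\deg(\fd)$; see \cite[Exp.~XIII, Cor.~2.12]{SGA1}. Fix a generator of $\Z_\ell(1)$. For each root $\alpha$ of $\fd$, the action on the $\ell$-power roots of $T-\alpha$ defines a character $\kappa_\alpha:\Delta(\fd)\to\Z_\ell$. By Kummer theory, these characters identify $\Delta(\fd)^{\ab}$ with $\Z_\ell^{\deg(\fd)}$. A family of elements of $\Delta(\fd)$ is a free basis if and only if its image is a basis of $\Delta(\fd)^{\ab}$.

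Each inertia group above a root of $\fd$, or above $\infty$, is canonically isomorphic to $\Z_\ell(1)$. We call its chosen generator a \textit{meridian}. A meridian at $\alpha$ has $\kappa_\alpha=1$ and $\kappa_{\alpha'}=0$ for $\alpha'\neq\alpha$. A meridian at $\infty$ has $\kappa_\alpha=-1$ for all $\alpha$. If $\gamma$ is a meridian at $\alpha$ and $\phi$ has degree $m$, then $\phi\gamma\phi^{-1}$ is the $q^m$-th power of a meridian at $\alpha^{q^m}$. If, in addition, $\phi$ fixes the place of $L(\fd)$ to which $\gamma$ belongs, then $\phi\gamma\phi^{-1}=\gamma^{q^m}$.

\subsection{Kummer coverings}\label{ssKum}
Let $\fq$ be a prime of degree $n$ which satisfies the hypothesis and the equivalent conditions of Lemma \ref{lemIrr}. Put $Q=q^n$, and let $M=\ell^k$ with $k\geq 1$. Write
$$
\tP=\Pi(T\fq),\qquad \tD=\Delta(T\fq).
$$
Choose $t\in L(T\fq)$ with $t^M=T$, and let $\tP'\subset\tP$ be the subgroup fixing $t$. We regard $\fp=\fq(t^M)$ as a prime of $\F_q[t]$, and form $\Pi(\fp)$ over the field $\F_q(t)$.

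\begin{lem}\label{lemKum}
Let $\sigma\in\tD$ be a meridian at $0$, and $\gamma\in\tD$ a meridian at a root $\alpha$ of $\fq$.
\begin{enumerate}
\item $\Pi(\fq)$ is the quotient of $\tP$ by the closed normal subgroup generated by $\sigma$, and $\Pi(\fp)$ is the quotient of $\tP'$ by the closed normal subgroup generated by $\sigma^M$.
\item The element $\gamma$ lies in $\tP'$ and is a meridian at a root of $\fp$. The meridians of $\tP'$ at $\infty$ are the $M$-th powers of those of $\tP$.
\item Every decomposition group of $\tP$ at $0$ or $\infty$ contains an element of $\tP'$ of degree $1$.
\item If $\phi\in\tP'$ has degree $1$, then there is $w\in\tD$ such that
$$
(w\phi^n)\,\gamma\,(w\phi^n)^{-1}=\gamma^Q\quad\text{and}\quad\kappa_0(w)\in\Z_\ell^\times.
$$
\end{enumerate}
\end{lem}
\begin{proof}
The extension $\Fb(t)/\Fb(T)$ is cyclic of degree $M$. It is totally ramified at $0$ and $\infty$, and unramified elsewhere. Hence $L(T\fq)$ is also the maximal pro-$\ell$ extension of $\Fb(t)$ unramified outside $0$, $\infty$ and the roots of $\fp$. This gives (1) and (2). An element of degree $1$ in a decomposition group at $0$ or $\infty$ multiplies $t$ by an $M$-th root of unity, which can be cancelled by a power of the meridian. This gives (3).

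For (4), take an element of degree $n$ fixing the place to which $\gamma$ belongs, and write it as $w\phi^n$. It conjugates $\gamma$ to $\gamma^Q$. It acts on the residue field as the $Q$-th power map, so it multiplies the $\ell$-th root $t^{M/\ell}$ of $T$ by $\alpha^{(Q-1)/\ell}\neq 1$. Since $\phi$ fixes $t$, it follows that $\kappa_0(w)$ is a unit.
\end{proof}

\section{A presentation of the Hecke algebra}\label{sPres}

Let $\fp$ be a prime of degree $n$, and write $\Pi=\Pi(\fp)$, $\Delta=\Delta(\fp)$. We fix a \textit{frame}, by which we mean a decomposition group $\cD\subset\Pi$ at $\infty$, an element $\phi\in\cD$ of degree $1$, and a meridian $\gamma$ at a root of $\fp$. Let $\gamma_\infty\in\cD$ be the meridian at $\infty$, and put $\gamma_i=\phi^i\gamma\phi^{-i}$. By \S\ref{ssPi}, the elements $\gamma_0,\dots,\gamma_{n-1}$ form a free basis of $\Delta$, and
\begin{equation}\label{eqInf}
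\gamma_\infty=-\sum_{i=0}^{n-1}q^{-i}\gamma_i\quad\text{in }\Delta^{\ab}.
\end{equation}
In particular, $\phi$ and $\gamma$ generate $\Pi$ topologically. The matrices in $\SL_2(\Lambda)$ which are congruent to $1$ modulo $x$ form a pro-$\ell$ group. Hence there is a unique continuous homomorphism
$$
r:\Delta\to\SL_2(\Lambda),\qquad r(\gamma_i)=D^iC(x)D^{-i}\quad(0\leq i<n).
$$

\begin{defn}
A continuous irreducible representation $\rho:\Pi\to\GL_2(\Ql)$ is \textit{admissible} if $\rho(\gamma)$ is unipotent and $\rho|_{\cD}$ has the form $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$ in some basis. This property does not depend on the frame. The \textit{parameter} of $\rho$ with respect to the frame is $\Tr\rho(\phi\gamma)-q-1$.
\end{defn}

If $\lambda\in\cX(\fp)$, then by the Chebotarev and Brauer--Nesbitt theorems the semisimplified reduction of $\rho_\lambda$ is $1\oplus\chi$. The image of $\Gal(F^{\mathrm{sep}}/\Fb(T))$ is therefore a pro-$\ell$ group. Thus $\rho_\lambda$ factors through $\Pi$, and it is admissible by (H3). We denote its parameter by $a_\lambda$.

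\begin{lem}\label{lemNF}
Let $\rho$ be admissible with parameter $a$. Then $0\neq a\in\fm$, and there is a basis in which
$$
\rho(\phi)=D,\qquad\rho(\gamma)=C(a),\qquad\rho(\gamma_\infty)=\begin{pmatrix}1&*\\0&1\end{pmatrix}.
$$
In this basis $\rho|_\Delta$ is the specialization of $r$ at $x=a$. In particular, $a$ determines $\rho$ up to isomorphism.
\end{lem}
\begin{proof}
Let $e_1$ span the line on which $\cD$ acts by $\chi$, and let $e_2\neq0$ be fixed by $\rho(\gamma)$. As $\rho$ is irreducible, $\rho(\phi)$ and $\rho(\gamma)$ have no common eigenvector. Hence $e_1,e_2$ is a basis, and $\rho(\phi)e_2-e_2$ is a non-zero multiple of $e_1$. After rescaling $e_1$ we get the three displayed formulas, with some $a\neq0$. This $a$ is the parameter, since $\Tr(DC(a))=q+1+a$.

The normal pro-$\ell$ subgroup $\Delta$ acts trivially on the semisimplified reduction of $\rho$. Therefore $\Tr\rho(\phi\gamma)\equiv\Tr\rho(\phi)$ modulo $\fm$, that is, $a\in\fm$. Finally, $\rho$ and $r|_{x=a}$ are continuous and agree on $\gamma_0,\dots,\gamma_{n-1}$.
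\end{proof}

Put
$$
H_\fp=\prod_{\lambda\in\cX(\fp)}(x-a_\lambda).
$$

\begin{prop}\label{propH}
The polynomial $H_\fp$ lies in $\Z_\ell[x]$, and it is distinguished of degree $g_\ell(\fp)$ with distinct roots. Moreover:
\begin{enumerate}
\item There is an isomorphism $\Lambda/(H_\fp)\cong\T_\ell(\fp)$ under which $\lambda\in\cX(\fp)$ becomes evaluation at $a_\lambda$, and $x$ generates $\fE(\fp)\T_\ell(\fp)$.
\item If $h\in\Lambda$ vanishes at every $a_\lambda$ and $v(h(0))=v(N(\fp))$, then $h\sim H_\fp$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $I=\fE(\fp)\T_\ell(\fp)$. Consider the continuous function $\tau=(\Tr\rho_\lambda)_\lambda$ from $\Pi$ to $\prod_\lambda\Ql$. Its value at a Frobenius element at $\fr$ is $T_\fr$. By the Chebotarev theorem, $\tau$ takes values in $\T_\ell(\fp)$, and $\tau-1-\chi$ takes values in $I$. Thus $\xi=\tau(\phi\gamma)-q-1$ lies in $I$, and $\lambda(\xi)=a_\lambda$.

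Map $\Lambda$ to $\T_\ell(\fp)$ by $x\mapsto\xi$. A Frobenius element at $\fr$ has the form $\delta\phi^{\deg(\fr)}$ with $\delta\in\Delta$. By Lemma \ref{lemNF}, $T_\fr$ is the image of
\begin{equation}\label{eqTr}
\Tr\bigl(r(\delta)D^{\deg(\fr)}\bigr)\in 1+|\fr|+x\Lambda.
\end{equation}
Hence the map is surjective and $I=(\xi)$. It follows that the $a_\lambda$ are distinct. They lie in $\fm$ and are permuted by $\Gal(\Ql/\Q_\ell)$, so $H_\fp$ is a distinguished polynomial over $\Z_\ell$. The kernel of our map consists of the series vanishing at all $a_\lambda$, and by Weierstrass division this is the ideal $(H_\fp)$. This proves (1).

By (1), $\T_\ell(\fp)/I\cong\Z_\ell/H_\fp(0)\Z_\ell$, so $v(H_\fp(0))\geq v(N(\fp))$ by (H2). If $h$ is as in (2), then $h/H_\fp$ lies in $\Lambda$ and its constant term has valuation at most $0$. It is therefore a unit.
\end{proof}

\begin{thm}\label{thmPres}
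Assume $\ell\mid[n]$, and define $f\in\Lambda$ by $r(\gamma_\infty)_{11}=1+xf$. Then $f\sim H_\fp$ and $v(f(0))=v(N(\fp))$. Every admissible representation is isomorphic to $\rho_\lambda$ for a unique $\lambda\in\cX(\fp)$.
\end{thm}
\begin{proof}
By Lemma \ref{lemNF}, $f$ vanishes at the parameter of every admissible representation. Modulo $x^2$, the homomorphism $r$ factors through $\Delta^{\ab}$. So \eqref{eqD} and \eqref{eqInf} give
$$
f(0)=-\sum_{i=0}^{n-1}q^{-2i}[i]=-q^{2-2n}\,\frac{[n]\,[n-1]}{q+1}.
$$
Since $[n]-q[n-1]=1$, the integer $[n-1]$ is prime to $\ell$. If $n$ is odd, then $q+1$ divides $[n-1]$, so it is prime to $\ell$ too. For either parity we get $v(f(0))=v(N(\fp))$, and Proposition \ref{propH}~(2) shows that $f\sim H_\fp$. Consequently, the parameter of any admissible representation is one of the $a_\lambda$. The last claim now follows from Lemma \ref{lemNF}.
\end{proof}

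The next lemma is a case of the analogue of Mazur's criterion for good primes \cite[Prop.~II.16.1]{Mazur}.

\begin{lem}\label{lemGood}
Assume that $\ell\mid[n]$ and that $T$ is not an $\ell$-th power modulo $\fp$. Then $T_T-q-1$ is the image of a series $\eta\in\Lambda$ with $\eta\sim x$. In particular, an admissible representation is determined up to isomorphism by its trace of Frobenius at the prime $T$.
\end{lem}
\begin{proof}
Let $\delta\phi$, with $\delta\in\Delta$, be a Frobenius element at $T$. Write $\delta=\sum_i m_i\gamma_i$ in $\Delta^{\ab}$. By \eqref{eqTr} we can take $\eta=\Tr(r(\delta)D)-q-1$. Since $\Tr(r(\gamma_i)D)=q+1+x$ for all $i$, we have $\eta\equiv(\sum_i m_i)x$ modulo $x^2$.

The field generated by the $\fp$-torsion of the Carlitz module has Galois group $(A/\fp)^\times$ over $F$. It is totally ramified at $\fp$ and unramified outside $\fp$ and $\infty$. The decomposition group at $\infty$ is $\F_q^\times$, and the Frobenius at $T$ is the class of $T$; see \cite{Hayes}. As $\ell$ divides the order $[n]$ of $(A/\fp)^\times/\F_q^\times$, the subfield of degree $\ell$ gives a character $\psi:\Pi\to\F_\ell$ with $\psi(\phi)=0$ and $\psi(\gamma)=1$. Our assumption on $T$ says that $\psi(\delta\phi)\neq0$. Hence $\sum_i m_i$ is a unit.

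Thus $x\mapsto\eta$ is an automorphism of $\Lambda$, and $\eta$ is injective as a function on $\fm$. This gives the last claim, by Lemma \ref{lemNF}.
\end{proof}

\section{The lower bound for the rank}\label{sLB}

\subsection{Polynomial functions}
Let $M=\ell^k$ with $k\geq1$, and put $Z=\Z/M\Z$. Since $(1+y)^M=1+y^M$ in $\F_\ell[y]$, the functions $z\mapsto\binom{z}{j}\bmod\ell$ with $0\leq j<M$ are well defined on $Z$. They form a basis of $\Map(Z,\F_\ell)$. For $0\leq j<M$, let $\cP_j$ be the span of $\binom z0,\dots,\binom zj$, and put $\cP_j=0$ for $j<0$. Equivalently, $\cP_j$ consists of the reductions of the integer-valued polynomials of degree at most $j$. Hence $\cP_j$ is stable under the group $\Aff(Z)$ of affine permutations of $Z$, and $\cP_i\cP_j\subset\cP_{i+j}$ for $i+j<M$.

\begin{lem}\label{lemSum}
Let $b,c$ be integers such that $b$ satisfies \eqref{eqQ} and $\ell\nmid c$. Put $(\partial h)(z)=h(bz+c)-h(z)$. There is a linear map $\Sigma:\cP_{M-2}\to\cP_{M-1}$ such that
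$$
\partial\Sigma h=h,\qquad(\Sigma h)(0)=0,\qquad\Sigma\cP_{j-1}\subset\cP_j\quad(1\leq j<M).
$$
\end{lem}
\begin{proof}
Comparing the two leading coefficients, we find that for $j\geq1$
$$
\binom{bz+c}{j}=b^j\binom zj+b^{j-1}\Bigl(c+\frac{(j-1)(b-1)}{2}\Bigr)\binom z{j-1}+\cdots,
$$
where the omitted terms are integral multiples of $\binom zi$ with $i<j-1$. By \eqref{eqQ}, $\partial\binom zj\equiv c\binom z{j-1}$ modulo $\cP_{j-2}$. So $\partial$ maps the span of $\binom z1,\dots,\binom zj$ bijectively onto $\cP_{j-1}$. Take $\Sigma$ to be the inverse of this bijection for $j=M-1$.
\end{proof}

Let
$$
R=\F_\ell[x]/(x^M),\qquad\cA=\bigoplus_{j=0}^{M-1}x^j\cP_j\subset\Map(Z,R).
$$
Then $\cA$ is an $R$-subalgebra which is stable under $\Aff(Z)$, and
\begin{equation}\label{eqA}
x^i\cA=\bigoplus_{j=i}^{M-1}x^j\cP_{j-i}.
\end{equation}
Hence $\cG=1+x\,\Mat_2(\cA)$ is a finite $\ell$-group. We regard it as a subgroup of
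$$
\cW=\Map(Z,\GL_2(R))\rtimes\Aff(Z),
$$
where $ugu^{-1}=g\circ u^{-1}$ for $u\in\Aff(Z)$ and $g\in\Map(Z,\GL_2(R))$. The subgroup $\cG$ is normalized by $\Aff(Z)$ and by the group $\GL_2(R)$ of constant functions. Let $s\in\Aff(Z)$ be the translation $z\mapsto z+1$.

\begin{lem}\label{lemExp}
Every element $y$ of $\cG\rtimes\langle s\rangle$ satisfies $y^M=1$.
\end{lem}
\begin{proof}
The group $\cG\rtimes\langle s\rangle$ acts $\F_\ell$-linearly on the space $\cA^{\oplus2}$ of column vectors: $\cG$ acts by multiplication, and $s$ by composition with $s^{-1}$. As $(s-1)\cP_j\subset\cP_{j-1}$, it follows from \eqref{eqA} that $s$ acts trivially on each quotient $x^i\cA^{\oplus2}/x^{i+1}\cA^{\oplus2}$. So does $\cG$. Therefore $y^M-1=(y-1)^M$ annihilates $\cA^{\oplus2}$. Now $y^M$ lies in $\cG$, because $s^M=1$, and it fixes the constant vectors. Hence $y^M=1$.
\end{proof}

\subsection{A representation ramified only at the level}
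Let $\fq$ be as in Theorem \ref{thmB}. We use the notation of \S\ref{ssKum}, so that $\fp=\fq(t^M)$ is the prime $\fp_k$, written in the variable $t$. Fix a meridian $\gamma\in\tD$ at a root of $\fq$. Fix also a decomposition group of $\tP$ at $0$, with meridian $\sigma$, and an element $\phi_0\in\tP'$ of degree $1$ in this decomposition group. Let $\cB$ be the finite set of matrices in $\GL_2(R)$ which are congruent to $D$ modulo $x$.

\begin{prop}\label{propRep}
For every $B\in\cB$ there is a continuous homomorphism $\rho_B:\Pi(\fp)\to\GL_2(R)$ such that
\begin{enumerate}
\item $\rho_B(\phi_0)=B$ and $\rho_B(\gamma)=C(x)$;
\item $\rho_B\equiv1$ modulo $x$ on $\Delta(\fp)$;
\item $\rho_B$ is trivial on every meridian at $\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
We first construct a homomorphism $\theta:\tP\to\cW$. Let $m\in\Aff(Z)$ be the map $z\mapsto qz$. The elements $\sigma$ and $\phi_0^i\gamma\phi_0^{-i}$, $0\leq i<n$, form a free basis of $\tD$. So for each $g\in\cG$ there is a unique continuous homomorphism $\theta_g:\tD\to\cG\rtimes\langle s\rangle$ with
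$$
\theta_g(\sigma)=s,\qquad\theta_g(\phi_0^i\gamma\phi_0^{-i})=(Bm)^i\,g\,(Bm)^{-i}\quad(0\leq i<n).
$$
Note that $\theta_g(\delta)\in\cG s^{\kappa_0(\delta)}$ for all $\delta\in\tD$.

The map $\theta_g$ extends to $\tP$, with $\phi_0\mapsto Bm$, if and only if
\begin{equation}\label{eqEquiv}
\theta_g(\phi_0\delta\phi_0^{-1})=(Bm)\,\theta_g(\delta)\,(Bm)^{-1}
\end{equation}
for each $\delta$ in our basis. For $\delta=\sigma$ both sides are equal to $s^q$. For $\delta=\phi_0^i\gamma\phi_0^{-i}$ with $i<n-1$, the equality holds by definition. It remains to treat $i=n-1$.

Let $w\in\tD$ be given by Lemma \ref{lemKum}~(4) for $\phi_0$, so that $\phi_0^n\gamma\phi_0^{-n}=w^{-1}\gamma^Qw$. The remaining case of \eqref{eqEquiv} says that $\theta_g(w)(Bm)^n$ conjugates $g$ to $g^Q$. Since $\ell\mid[n]$, formula \eqref{eqD} shows that $D^n=1$ in $\GL_2(\F_\ell)$. Hence $B^n\in\cG$, and we can write
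$$
\theta_g(w)(Bm)^n=h_gu,\qquad h_g\in\cG,\quad u(z)=Qz+\kappa_0(w).
$$
The map $u$ does not depend on $g$. The condition on $g$ is now
\begin{equation}\label{eqDiff}
g\circ u^{-1}-g=\Psi(g),\qquad\text{where }\ \Psi(g)=h_g^{-1}g^Qh_g-g.
\end{equation}

We claim that $\Psi$ has the following two properties. In (b), congruences are understood pointwise on $Z$.
\begin{enumerate}
\item[(a)] $\Psi(g)\in x^2\Mat_2(\cA)$ for all $g\in\cG$.
\item[(b)] If $g,g'\in\cG$ are congruent modulo $x^j$, with $j\geq1$, then $\Psi(g)$ and $\Psi(g')$ are congruent modulo $x^{j+1}$.
\end{enumerate}
Modulo $x^2\Mat_2(\cA)$, the group $\cG$ is abelian and killed by $\ell$. As $Q\equiv1\pmod\ell$, this gives (a). For (b), write $g'=g+x^jY$ with $Y\in\Map(Z,\Mat_2(R))$. The homomorphisms $\theta_g$ and $\theta_{g'}$ agree modulo $x^j$, so $h_{g'}\equiv h_g$ modulo $x^j$. Since $g\equiv1$ modulo $x$, we have
$$
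(g')^Q\equiv g^Q+Qx^jY=g^Q+x^jY\pmod{x^{j+1}}.
$$
Finally, $(g')^Q-1$ and $h_g-1$ are divisible by $x$, so
$$
h_{g'}^{-1}(g')^Qh_{g'}\equiv h_g^{-1}(g')^Qh_g\equiv h_g^{-1}g^Qh_g+x^jY\pmod{x^{j+1}}.
$$
This proves (b).

As $Q$ satisfies \eqref{eqQ} and $\kappa_0(w)$ is a unit, we can write $u^{-1}(z)=bz+c$ with integers $b,c$ as in Lemma \ref{lemSum}. Apply the operator $\Sigma$ of that lemma to each matrix entry and each coefficient of a power of $x$. By \eqref{eqA}, $\Sigma$ then maps $x^2\Mat_2(\cA)$ into $x\Mat_2(\cA)$. It also preserves congruences modulo powers of $x$. By (a) and (b),
$$
g\longmapsto C(x)+\Sigma\Psi(g)
$$
maps $\cG$ to itself and is a contraction for the $x$-adic metric. Its fixed point $g$ satisfies \eqref{eqDiff} and $g(0)=C(x)$. Let $\theta:\tP\to\cW$ be the resulting extension of $\theta_g$.

The subgroup $\tP'$ consists of the elements $\delta\phi_0^j$ with $j\in\widehat\Z$, $\delta\in\tD$ and $\kappa_0(\delta)\equiv0\pmod M$. So $\theta$ maps it into the subgroup of $\cW$ formed by the elements $hu'$ with $u'(0)=0$. On this subgroup, $hu'\mapsto h(0)$ is a homomorphism to $\GL_2(R)$. Let $\rho_B:\tP'\to\GL_2(R)$ be the composite. Since $\theta(\sigma^M)=s^M=1$, it factors through $\Pi(\fp)$ by Lemma \ref{lemKum}~(1). Properties (1) and (2) hold by construction. A meridian of $\tP'$ at $\infty$ is the $M$-th power of an element of $\tD$, so (3) follows from Lemma \ref{lemExp}.
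\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}~(i)]
Each $\fp_k$ is prime by Lemma \ref{lemIrr}, and we may assume $k\geq1$. Choose a frame $(\cD,\phi,\gamma)$ for $\fp=\fp_k$, with $\gamma$ as above. The element $\phi\phi_0^{-1}$ lies in $\Delta(\fp)$, so $B\mapsto\rho_B(\phi)$ maps $\cB$ to itself. This map is injective. Indeed, $\phi$ and $\gamma$ generate $\Pi(\fp)$, and $\rho_B(\gamma)$ does not depend on $B$. Thus $\rho_B(\phi)$ determines $\rho_B$, and with it $B=\rho_B(\phi_0)$. As $\cB$ is finite, there is a $B$ with $\rho_B(\phi)=D$.

For this $B$ we have $\rho_B(\gamma_i)=D^iC(x)D^{-i}$ for all $i$. So the restriction of $\rho_B$ to $\Delta(\fp)$ is the reduction of $r$ modulo $(\ell,x^M)$. By Proposition \ref{propRep}~(3),
$$
xf=r(\gamma_\infty)_{11}-1\equiv0\pmod{(\ell,x^M)}.
$$
Since $[n]$ divides $[\deg(\fp)]$, Theorem \ref{thmPres} applies to $\fp$, and we conclude that
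$$
g_\ell(\fp)=\dim_{\F_\ell}\Lambda/(\ell,f)\geq M-1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $n=\ell$ if $\ell\mid q-1$, and let $n$ be the order of $q$ modulo $\ell$ otherwise. Then $\ell\mid[n]$ and $n\leq\ell$. Let $\fq$ be the minimal polynomial over $\F_q$ of a generator of $\F_{q^n}^\times$. By Lemma \ref{lemIrr}, it satisfies the assumptions of Theorem \ref{thmB}. Since $\deg(\fp_k)=n\ell^k\leq\ell^{k+1}$, each $\fp_k$ satisfies the required inequality.
\end{proof}

\begin{example}
Let $q=2$, $\ell=3$ and $\fq=T^2+T+1$. Then $\fp_k=T^{2\cdot3^k}+T^{3^k}+1$, and $g_3(\fp_k)\geq3^k-1=\frac12\deg(\fp_k)-1$.
\end{example}

\section{Ramification of Eisenstein primes}\label{sRam}

\begin{proof}[Proof of Theorem \ref{thmB}~(ii)]
By Lemma \ref{lemIrr}, each $\fp_k$ satisfies the assumptions of Lemma \ref{lemGood}. We may therefore replace the variable $x$ in Proposition \ref{propH} by $X=T_T-q-1$. This gives
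$$
\T_\ell(\fp_k)\cong\Z_\ell[X]/(P_k),\qquad P_k=\prod_{\lambda\in\cX(\fp_k)}\bigl(X-\lambda(T_T)+q+1\bigr),
$$
where $P_k$ is distinguished with distinct roots. By Theorem \ref{thmPres}, $v(P_k(0))=v(N(\fp_k))$. The degrees $n\ell^k$ all have the same parity, because $n$ is even when $\ell=2$. As $Q=q^n$ satisfies \eqref{eqQ}, the quotient $N(\fp_k)/N(\fq)=(Q^{\ell^k}-1)/(Q-1)$ has valuation $k$. Hence
\begin{equation}\label{eqConst}
v(P_k(0))=v(P_{k-1}(0))+1\qquad(k\geq1).
\end{equation}

We claim that $P_{k-1}$ divides $P_k$. Apply \S\ref{ssKum} with $\fp_{k-1}$ in place of $\fq$ and with $M=\ell$. By Lemma \ref{lemKum}~(1), the map $\tP'\to\Pi(\fp_{k-1})$ induces a homomorphism $\pi:\Pi(\fp_k)\to\Pi(\fp_{k-1})$. By parts (2) and (3) of that lemma, the image of $\pi$ contains the elements $\phi$ and $\gamma$ of a frame, so $\pi$ is surjective. Moreover, $\pi$ preserves degrees, takes meridians at $\fp_k$ to meridians at $\fp_{k-1}$, and takes decomposition groups at $0$ and $\infty$ into decomposition groups at $0$ and $\infty$, respectively. Thus for $\lambda\in\cX(\fp_{k-1})$ the representation $\rho_\lambda\circ\pi$ is admissible, and its trace of Frobenius at $0$ is $\lambda(T_T)$. By Theorem \ref{thmPres}, it is isomorphic to $\rho_{\lambda'}$ for some $\lambda'\in\cX(\fp_k)$. So every root of $P_{k-1}$ is a root of $P_k$, which proves the claim.

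Put $G_0=P_0$ and $G_k=P_k/P_{k-1}$. For $k\geq1$ the polynomial $G_k$ is distinguished, and it is an Eisenstein polynomial by \eqref{eqConst}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Take the tower used in the proof of Theorem \ref{thmA}, and put $e_k=\deg(G_k)$. By Theorem \ref{thmB}, $e_0+\dots+e_k\geq\ell^k-1$ for all $k$. This forces $\limsup e_k/\ell^k\geq(\ell-1)/\ell$. As $\deg(\fp_k)\leq\ell^{k+1}$, we have $e_k>c\deg(\fp_k)$ for infinitely many $k$.

For $k\geq1$, the ring $\Z_\ell[X]/(G_k)$ is the ring of integers of a totally ramified extension of $\Q_\ell$ of degree $e_k$. This extension is a direct factor of $\T_\ell(\fp_k)\otimes\Q$. It is therefore the completion of a Hecke field of level $\fp_k$ at a prime ideal containing $\ell$ and $\fE(\fp_k)$. This proves the first statement. The roots of $G_j$ have valuation $1/e_j$ for $j\geq1$, and the sequence $(e_j)$ takes infinitely many values. This proves the second.
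\end{proof}

\section{An exact formula when $\ell$ divides $q-1$}\label{sKida}

In this section $\ell$ is odd and divides $q-1$, and $\fq$ is a prime of degree $n$ such that $\fq(T^\ell)$ is irreducible. We use the notation of \S\ref{ssKum} with $M=\ell$. The subgroup $\tP'$ is now normal of index $\ell$ in $\tP$. Since $\ell\nmid q+1$, we have
\begin{equation}\label{eqN}
v(N(\fq))=v([n])=v(n),\qquad v(N(\fp))=v(n)+1.
\end{equation}
We will express both $H_\fq$ and $H_\fp$ in terms of one matrix $S\in\SL_2(\Lambda)$, which describes the monodromy at $0$.

Fix a decomposition group of $\tP$ at $\infty$, with meridian $\mu$, and an element $\phi\in\tP'$ of degree $1$ in it. Let $\gamma$ be a meridian at a root of $\fq$, and $\sigma$ a meridian at $0$. These choices give frames for both $\fq$ and $\fp$. The elements $\mu$ and $\gamma_i=\phi^i\gamma\phi^{-i}$, $0\leq i<n$, form a free basis of $\tD$, and
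\begin{equation}\label{eqSigma}
\sigma=-\mu-\sum_{i=0}^{n-1}q^{-i}\gamma_i\quad\text{in }\tD^{\ab}.
\end{equation}
Let $w$ be given by Lemma \ref{lemKum}~(4), and put $\epsilon=\kappa_0(w)\in\Z_\ell^\times$. The coefficient of $\mu$ in the image of $w$ in $\tD^{\ab}$ is $-\epsilon$. Put $z_0=[n]/\epsilon$.

The matrices in $\SL_2(\Z_\ell[[x,y]])$ which are upper unipotent modulo the maximal ideal form a pro-$\ell$ group. So we can define a continuous homomorphism $\tilde r:\tD\to\SL_2(\Z_\ell[[x,y]])$ by
$$
\tilde r(\mu)=\begin{pmatrix}1&z_0+y\\0&1\end{pmatrix},\qquad\tilde r(\gamma_i)=D^iC(x)D^{-i}\quad(0\leq i<n).
$$
Let $E(x,y)=(\tilde r(w)D^n)_{12}$. Then $E(0,y)=[n]-\epsilon(z_0+y)=-\epsilon y$. By the Weierstrass preparation theorem, $E$ is a unit times $y-y_0(x)$ for some $y_0\in x\Lambda$. Define
$$
S=\tilde r(\sigma)|_{y=y_0(x)}\in\SL_2(\Lambda).
$$
On the group of matrices in $\SL_2(\Lambda)$ which are upper unipotent modulo $x$, the coefficient of $x$ in the lower left entry is a homomorphism to $\Z_\ell$. Hence \eqref{eqD} and \eqref{eqSigma} give
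\begin{equation}\label{eqS}
S\equiv\begin{pmatrix}1&-z_0\\0&1\end{pmatrix}\pmod x,\qquad S_{21}\equiv-x\sum_{i=0}^{n-1}q^{-2i}\pmod{x^2}.
\end{equation}
Both $z_0$ and $\sum_{i=0}^{n-1}q^{-2i}$ have valuation $v(n)$.

\begin{lem}\label{lemS}
Let $\rho:\tP\to\GL_2(\Ql)$ be a continuous representation such that $\rho(\phi)=D$, $\rho(\gamma)=C(a)$ with $0\neq a\in\fm$, and $\rho(\mu)$ is upper unipotent. Then $\rho(\sigma)=S(a)$.
\end{lem}
\begin{proof}
The matrix $\rho(w\phi^n)$ conjugates $C(a)$ to $C(Qa)$, so it preserves their common fixed line. This means that
\begin{equation}\label{eq12}
\rho(w\phi^n)_{12}=0.
\end{equation}
Let $z=\rho(\mu)_{12}$. The element $\mu\gamma$ lies in a pro-$\ell$ group, so $\Tr\rho(\mu\gamma)=2+az$ is congruent to $2$ modulo $\fm$. Thus $az\in\fm$.

Suppose that $v(z)<0$, and conjugate $\rho$ by the diagonal matrix with entries $z^{-1},1$. The images of $\mu,\phi,\gamma$ become
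$$
\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}q&z^{-1}\\0&1\end{pmatrix},\qquad C(az).
$$
The last two are congruent to $1$ modulo $\fm$. So the upper right entry of the image of $w\phi^n$ is congruent to $-\epsilon$, which contradicts \eqref{eq12}.

Hence $v(z)\geq0$. Reducing \eqref{eq12} modulo $\fm$ gives $[n]-\epsilon z\in\fm$, that is, $z-z_0\in\fm$. It follows that $\rho|_{\tD}$ is the specialization of $\tilde r$ at $(x,y)=(a,z-z_0)$. Now \eqref{eq12} reads $E(a,z-z_0)=0$. So $z-z_0=y_0(a)$, and $\rho(\sigma)=S(a)$.
\end{proof}

\begin{lem}\label{lemDown}
We have $S_{12}\sim H_\fq$ and $2-\Tr S\sim xH_\fq^2$.
\end{lem}
\begin{proof}
Let $\lambda\in\cX(\fq)$, and regard $\rho_\lambda$ as a representation of $\tP$ which is trivial on $\sigma$. Lemmas \ref{lemNF} and \ref{lemS} give $S(a_\lambda)=1$. Thus $H_\fq$ divides every entry of $S-1$. By \eqref{eqN}, \eqref{eqS} and Proposition \ref{propH}~(2), $S_{12}\sim H_\fq$. In particular, $v(H_\fq(0))=v(n)$. Using \eqref{eqS} again, we get
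$$
S-1=H_\fq\begin{pmatrix}xs_1&s_2\\xs_3&xs_4\end{pmatrix},\qquad s_1,s_4\in\Lambda,\quad s_2,s_3\in\Lambda^\times.
$$
Therefore $2-\Tr S=\det(S-1)=xH_\fq^2\,(xs_1s_4-s_2s_3)\sim xH_\fq^2$.
\end{proof}

\begin{lem}\label{lemUp}
We have $(S^\ell)_{12}\sim H_\fp$.
\end{lem}
\begin{proof}
Let $\lambda\in\cX(\fp)$, and regard $\rho=\rho_\lambda$ as a representation of $\tP'$, written in the basis of Lemma \ref{lemNF}. The element $\mu$ generates $\tP/\tP'$. It acts on $\F_q(t)$ by multiplying $t$ by an $\ell$-th root of unity, so it fixes the places $0$, $\infty$ and $\fp$. Hence the conjugate of $\rho$ by $\mu$ is again an admissible representation of $\Pi(\fp)$, with the same trace of Frobenius at $0$. By Lemmas \ref{lemIrr} and \ref{lemGood}, this conjugate is isomorphic to $\rho$. Since $\rho$ is irreducible and $\tP/\tP'$ is cyclic, $\rho$ extends to a representation $\tilde\rho$ of $\tP$.

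By (H3), $\rho(\mu^\ell)$ is upper unipotent and different from $1$. The matrix $\tilde\rho(\mu)$ commutes with it, so $\tilde\rho(\mu)$ is a scalar times an upper unipotent matrix. The scalar is an $\ell$-th root of unity, and after twisting $\tilde\rho$ by a character of $\tP/\tP'$ we may assume that it is $1$. Then Lemma \ref{lemS} applies to $\tilde\rho$, and
$$
S(a_\lambda)^\ell=\tilde\rho(\sigma)^\ell=\rho(\sigma^\ell)=1.
$$
So $(S^\ell)_{12}$ vanishes at $a_\lambda$ for every $\lambda\in\cX(\fp)$. Its constant term is $-\ell z_0$, which has valuation $v(N(\fp))$ by \eqref{eqN}. The lemma follows from Proposition \ref{propH}~(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Write $S=\beta+S_0$, where $\beta=\frac12\Tr S$. Then $S_0^2=\beta^2-1$, so
$$
S^\ell\equiv\beta^\ell+(\beta^2-1)^{(\ell-1)/2}S_0\pmod\ell.
$$
The series $\beta+1$ is a unit, since $\beta(0)=1$. By Lemmas \ref{lemDown} and \ref{lemUp}, the images of $H_\fp$ and $(xH_\fq^2)^{(\ell-1)/2}H_\fq$ in $\F_\ell[[x]]$ differ by a unit. Comparing their orders of vanishing gives
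$$
g_\ell(\fp)=\frac{\ell-1}{2}\bigl(2g_\ell(\fq)+1\bigr)+g_\ell(\fq),
$$
which is the stated formula. The last claim of the theorem follows by induction on $k$, using Lemma \ref{lemIrr} and $g_\ell(T-b)=0$.
\end{proof}

\begin{example}
Let $b\in\F_q^\times$ be an element which is not an $\ell$-th power, and let $k\geq1$. Apply Theorem \ref{thmB}~(ii) to $\fq=T^\ell-b$, for which $v(N(\fq))=1$. Together with Theorem \ref{thmD}, it shows that $\T_\ell(T^{\ell^k}-b)\otimes\Q$ is a product of exactly $k$ fields. They are totally ramified over $\Q_\ell$, of degrees $\frac12(\ell-1)\ell^{j-1}$ for $1\leq j\leq k$. For instance, take $q=7$, $\ell=3$ and $\fp=T^{81}-2$. Then $g_3(\fp)=40$, and the four ramification indices are $1$, $3$, $9$ and $27$.
\end{example}

\end{document}
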